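\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\D}{\mathrm D}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\RG}{\mathrm R\Gamma}
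\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}

\title[Reconstruction of derived categories]{Reconstruction of derived categories from the orthogonal to the structure sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08; Secondary 16E45.}
\keywords{Derived categories, exceptional objects, gluing, reconstruction theorem.}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be smooth complex projective varieties whose structure sheaves are exceptional. Assume that no positive multiple of $-K_X$ is effective, as happens when $X$ has positive Kodaira dimension. We prove that every enhanced equivalence $\OO_X^\perp\simeq\OO_Y^\perp$ extends, up to a shift and a power of the Serre functor, to an equivalence $\Db(X)\simeq\Db(Y)$. The same holds in dimension at least three when $h^0(-K_X)\ge4$ and the anticanonical image lies on a quadric.
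\end{abstract}

\maketitle

\section{Introduction}

Bondal and Orlov showed how to recover a variety from its derived category when the canonical bundle is ample or anti-ample \cite{BO}. We study an earlier step, that of recovering the derived category from one of its components. Throughout, $X$ and $Y$ are smooth connected complex projective varieties with exceptional structure sheaves. Thus
\[
 \Db(X)=\langle\cA_X,\OO_X\rangle,\qquad
 \cA_X=\OO_X^\perp=\{F\mid\RG(X,F)=0\}.
\]
If $\iota$ is the inclusion of $\cA_X$, the two components are glued along the object $G_X=\iota^!\OO_X$. There is no formal reason for $\cA_X$ to remember this object.

Perry conjectured that a Fano manifold $X$ is determined by $\cA_X$, and Ma proved this for very ample anticanonical bundles \cite[Corollary 1.3]{Ma}. Following a suggestion of Chunyi Li, Ma then proposed a statement with no positivity assumption. All equivalences below are $\C$-linear equivalences of the standard dg enhancements.

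\begin{conjecture}[{\cite[Conjectures 5.1 and 5.2]{Ma}}]\label{conj}
If $\cA_X\simeq\cA_Y$, then some equivalence $\cA_X\simeq\cA_Y$ takes $G_X$ to $G_Y$. In particular, $\Db(X)\simeq\Db(Y)$.
\end{conjecture}

Put
\[
 w(X)=\inf\{m>0\mid H^0(X,-mK_X)\ne0\}\in\Z_{>0}\cup\{\infty\}.
\]
We prove the conjecture for two classes of varieties of arbitrary dimension, and we determine all the equivalences. Nothing further is assumed about $Y$.

\begin{theorem}\label{thm:main}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $w(X)=\infty$.
\item[(b)] $w=w(X)$ is finite, $\dim X\ge3$, $h^0(-wK_X)\ge4$, and the multiplication map $\Sym^2H^0(-wK_X)\to H^0(-2wK_X)$ is not injective.
\end{enumerate}
Then every equivalence $\Phi\colon\cA_X\to\cA_Y$ has the form
\[
 \Phi\simeq S_{\cA_Y}^{\,i}\circ\Psi|_{\cA_X}[j],\qquad i,j\in\Z,
\]
where $S_{\cA_Y}$ is the Serre functor and $\Psi\colon\Db(X)\to\Db(Y)$ is an equivalence with $\Psi(\OO_X)\simeq\OO_Y$. In particular, Conjecture \ref{conj} holds for $X$ and every $Y$.
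\end{theorem}

\begin{corollary}\label{cor:nonuniruled}
Suppose that $X$ is not uniruled and that $K_X$ is not torsion. If $\cA_X\simeq\cA_Y$, then $\Db(X)\simeq\Db(Y)$, and the canonical rings of $X$ and $Y$ are isomorphic. If $X$ is of general type, then $X$ and $Y$ are birational and $K$-equivalent.
\end{corollary}

\begin{corollary}\label{cor:aut}
Under either hypothesis of Theorem \ref{thm:main},
\[
 \Aut(\cA_X)\simeq\Aut(\Db(X),\OO_X)\times\Z^2,
\]
where the first factor is the stabilizer of $\OO_X$ and the second is generated by the Serre functor and the shift.
\end{corollary}

Case (a) also contains many uniruled varieties, such as the blow-up of $\PP^2$ at ten or more very general points. Case (b) allows base points and higher cohomology. By Riemann--Roch it contains all weak Fano threefolds with $(-K_X)^3\ge6$. We do not prove Conjecture \ref{conj} in full; see Section \ref{sec:further}.

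In case (a) there are no anticanonical divisors to work with. We use instead the commutative dg algebra $R=\bigoplus_{m\ge0}\RG(X,-mK_X)$, which acts on $\cA_X$. Its action on $G_X$ is homotopically trivial. After possibly exchanging $X$ and $Y$, we show that its action on $\Phi^{-1}(G_Y)$ is trivial too. The morphisms between the Serre orbits of these two objects then resemble a Hopf module over $\Ext_R(\C,\C)$. The freeness of Hopf modules forces the two orbits to agree up to shift.

\subsection{Related Work}
The theorem of \cite{Ma} recovers a Fano manifold from its anticanonical divisors by projective duality. As reported there, Lin and Zhang obtained it as well. Elagin treated quartic del Pezzo surfaces \cite{Elagin}. For a pair of Enriques surfaces, Conjecture \ref{conj} follows from \cite{LNSZ}, as observed in \cite{Ma}. Corollary \ref{cor:nonuniruled} covers all other irrational surfaces with $p_g=q=0$.

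From \cite{Ma} we take the idea of comparing anticanonical sections through natural transformations, and the filtration in Lemma \ref{lem:hochschild}. That filtration is close to Kuznetsov's normal Hochschild cohomology \cite{Kuz}. For Fano $X$, Orlov's theorem \cite{OrlovSing} identifies $\cA_X$ with the graded singularity category of $R$. Section \ref{sec:gluing} is modelled on this case, where it concerns the stable cohomology of the residue field studied by Avramov and Veliche \cite{AV}. The category $\cP$ below consists of graded modules over a Calabi--Yau completion in the sense of Keller \cite{Keller}. Lemma \ref{lem:hopf} is an analogue of Futorny's description of graded Heisenberg modules \cite{Futorny}.

Tensor products and complexes of natural transformations are derived. Koszul signs are suppressed.

\section{Anticanonical cohomology}

Assume $n=\dim X\ge2$. Write $\cA=\cA_X$, $G=G_X$, $w=w(X)$, $L=\omega_X^{-1}$ and $q=\iota^*$. The functor
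\[
 r=q(L\otimes-)=S_\cA^{-1}[n]
\]
is an autoequivalence of $\cA$. Set
\[
 R=\bigoplus_{m\ge0}\RG(X,L^m),\qquad \kk=R/R_{>0}\simeq\C.
\]
We call $m$ the \emph{weight}, and reserve \emph{degree} for cohomological degree. Modules are weight graded, with $N(1)_m=N_{m+1}$. The cohomology of $R$ lies in degrees $0,\dots,n$. It is nonzero in all large weights, because $\chi(L^m)$ is a polynomial with value $1$ at $m=0$.

A space graded by weight and degree is \emph{small} if its degrees are bounded and the dimension of its weight $m$ part is bounded by a polynomial in $|m|$. The graded symmetric algebra on infinitely many generators of nonnegative degree and positive weight is not small. Indeed, either its degrees are unbounded or it contains polynomial rings in arbitrarily many variables. The same holds with all signs reversed.

Let $M=\operatorname{Spec}_X\bigoplus_{m\ge0}L^m$ be the total space of $\omega_X$, and let $\cD=\D_{\rm qc}([M/\mathbb G_m])$. An object of $\cD$ is a sequence $(F_l)_{l\in\Z}$ in $\D_{\rm qc}(X)$ with maps $L\otimes F_l\to F_{l+1}$. The functor $\Gamma=\bigoplus_l\RG(X,(-)_l)$ takes values in $R$-modules. Its left adjoint $-\otimes_R\OO_M$ is fully faithful, hence so is its right adjoint $\Gamma^!$. Put $\cP=\ker\Gamma$. The left projection $\lambda$ onto $\cP$ fits into a triangle
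\begin{equation}\label{eq:lambda}
 \Gamma(-)\otimes_R\OO_M\longrightarrow\id_\cD\longrightarrow\lambda.
\end{equation}
By adjunction, $\cP$ is the category of sequences in $\Ind\cA$ with maps $rF_l\to F_{l+1}$. It therefore depends only on $(\cA,r)$. We embed $\cA$ in $\cP$ by $F\mapsto(r^lF)_l$, so that the twist $(1)$ restricts to $r$.

Let $\cV$ be the symmetric monoidal category of perfect $R$-modules. It acts on $\cD$. Since it is generated by twists of $R$, it preserves $\cP$ and $\cA$. We write the action as $V\cdot F$; thus $R(1)\cdot F=rF$.

Functors on $\cD$ and $\cP$, and their natural transformations, are taken equivariant for the twist. Define
\[
 Z=\bigoplus_m\Nat(\id_\cD,(m)),\qquad
 Z^\cP=\bigoplus_m\Nat(\id_\cP,(m)).
\]
There are dg algebra maps $R\to Z\to Z^\cP$. Continuous equivariant endofunctors of $\cD$ are given by $\mathbb G_m$-equivariant kernels on $M\times M$ \cite[Theorem 1.2]{BFN}. Hence $H^*(Z)=\HH^*(M)$. By the Hochschild--Kostant--Rosenberg theorem, this space is small, has no negative degrees, and satisfies $H^0(Z)=H^0(R)$. We also use the non-equivariant complex $C_m=\Nat(\id_\cA,r^m)$.

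\begin{lemma}\label{lem:hochschild}
Let $m\ge1$ and $e=n-\lfloor(m+1)/w\rfloor$, so that $e=n$ if $w=\infty$. The cones of the natural maps
\[
 \RHom_{X\times X}(\Delta_*\OO_X,\Delta_*L^m)\longrightarrow C_m,
 \qquad Z_m\longrightarrow Z^\cP_m
\]
lie in $\D^{\ge e}(\C)$. If $w=\infty$ and $H^1(R)=0$, the second cone lies in $\D^{\ge n+1}(\C)$.
\end{lemma}

\begin{proof}
The first map sends a transformation $s$ to $F\xrightarrow{s}F\otimes L^m\to r^mF$, and is compatible with products. Expand each of the $m+1$ projections in $\iota r^mq$ using the kernel $\cone(\OO_X\boxtimes\OO_X\to\Delta_*\OO_X)$. This filters the first cone with pieces
\[
 R_{a_1}\otimes\dots\otimes R_{a_j}[j-n],\qquad a_i\ge1,\quad \textstyle\sum a_i=m+1;
\]
see the proof of \cite[Lemma 2.1]{Ma}, which uses no positivity. At most $\lfloor(m+1)/w\rfloor$ factors have cohomology in degree zero. The first bound follows.

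For the second, adjunction gives $Z^\cP_m=\Nat(\id_\cD,\lambda(m))$. The first term of \eqref{eq:lambda} has kernel $\OO_{M\times M}\otimes_{R\otimes R}R$. The sheaf $\Delta_*\OO_M$ is perfect and $\omega_M^{-1}\simeq\OO_M(1)$, so
\[
 \RHom_{M\times M}(\Delta_*\OO_M,\OO_{M\times M}\otimes_{R\otimes R}R)
 \simeq(R\otimes_{R\otimes R}R)(1)[-n-1].
\]
The second cone is therefore the weight $m+1$ part of the Hochschild chain complex $\bigoplus_jR\otimes R_{>0}[1]^{\otimes j}$, shifted by $[-n]$. Both remaining bounds follow by counting degrees.
\end{proof}

We recall Miyaoka's theorem \cite{Miyaoka}: if $X$ is not uniruled, then $\Omega_X$ is nef on a general complete intersection curve of high degree.

\begin{lemma}\label{lem:fields}
If $w=\infty$ and $H^n(R)\ne0$, then $H^0(T_X\otimes L^m)=0$ for all $m>0$. Consequently, $M$ has no nonzero vector field of positive weight.
\end{lemma}

\begin{proof}
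By Serre duality, a positive multiple of $K_X$ is effective. It is nontrivial since $w=\infty$. Thus $X$ is not uniruled, and $L$ has negative degree on Miyaoka's curves. There is then no nonzero map $\Omega_X\to L^m$. Vector fields of weight $m$ on $M$ are sections of an extension of $T_X\otimes L^m$ by $L^m$.
\end{proof}

\begin{proposition}\label{prop:dimension}
For any $X$ and $Y$ with $\cA_X\simeq\cA_Y$, one has $\dim X=\dim Y$. Moreover, $w(X)=\infty$ if and only if $w(Y)=\infty$.
\end{proposition}

\begin{proof}
In dimensions zero and one the variety is a point or $\PP^1$, and the category is $0$ or $\Db(\C)$. In higher dimensions it contains the uncountably many ideal sheaves of points. We may thus assume that both dimensions are at least two. By Lemma \ref{lem:hochschild}, $C_m$ lies in degrees at least $\min(0,e)$, and $H^a(X,L^m)$ injects into $H^a(C_m)$ for $a\le e$.

Suppose that $\dim Y=n+d$ with $d>0$. Then $r_Y=r_X[d]$, so
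\[
 H^a(C^X_m)\simeq H^{a-md}(C^Y_m).
\]
If $w=w(X)$ were finite, we would get $H^{-wd}(C_w^Y)\ne0$, although $C_w^Y$ lies in degrees greater than $-w$. Hence $w(X)=\infty$. For each large $m$, choose $a\le n$ with $H^a(X,L^m)\ne0$. Then
\[
 a-md\ge n+d-(m+1)/w(Y).
\]
This forces $d=1$, $w(Y)=1$ and $a=n$. Take $0\ne s\in H^0(-K_Y)$. Since $\dim Y\ge3$, its square is nonzero in $H^0(C_2^Y)$. On the other hand, $s$ corresponds to an element of $H^1(C_1^X)$, which equals $H^1(X,L)$ by Lemmas \ref{lem:hochschild} and \ref{lem:fields}. Such an element has square zero, a contradiction.

By symmetry the dimensions agree. Finally, $w=\infty$ if and only if $H^0(C_m)=0$ for all $m>0$.
\end{proof}

Thus an equivalence $\cA_X\simeq\cA_Y$ identifies $r$, $\cP$ and $Z^\cP$ for the two varieties.

Put $\Lambda=\Tor^R(\kk,\kk)$ and $U=\Ext_R(\kk,\kk)$. They have nonnegative and nonpositive weights, respectively, and are finite-dimensional in each weight. We use the following standard facts; see \cite{MM,FHT}. They are dual connected Hopf algebras. The algebra $\Lambda$ is free graded commutative, and its primitive elements inject into its indecomposables. The algebra $U$ is the enveloping algebra of a graded Lie algebra $\g$. Generators of weight $m$ and degree $a$ in the minimal Sullivan model of $R$ correspond to generators of $\Lambda$ of degree $a-1$, and dually to basis elements of $\g$ of weight $-m$ and degree $1-a$. The bar complex shows that
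\begin{equation}\label{eq:slope}
 \Lambda_m\text{ lies in degrees at least }-\lfloor m/w\rfloor.
\end{equation}

\begin{lemma}\label{lem:growth}
In case \textup{(a)}, $\g$ is infinite-dimensional, lies in degrees at most zero, and has a nonzero even element. In case \textup{(b)}, it has a nonzero element of degree two. In both cases $\dim\Lambda_m$ is unbounded.
\end{lemma}

\begin{proof}
In case (a), the generators of the minimal model have positive degree. If there were finitely many, $H^*(R)$ would be finite-dimensional. If all were even, the differential would vanish and $H^*(R)$ would have unbounded degrees. So $\Lambda$ is the tensor product of a polynomial ring in one variable and an infinite-dimensional algebra. This proves the assertions in case (a).

In case (b), \eqref{eq:slope} shows that a basis of $H^0(L^w)$ is part of the generating set. It also shows that a nonzero quadratic relation $Q$ equals $dy$ for a generator $y$ of degree $-1$. Suppose that $\dim\Lambda_m$ is bounded. Then $y$ is the only odd generator, and there are finitely many even generators $x_i$, of weights $w_i$. The equation $d^2=0$ gives $dx_i=0$, so $H^*(R)=\C[x_i]/(Q)$. Hence
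\[
 \sum_{m\ge0}\chi(L^m)t^m=\frac{1-t^{2w}}{\prod_i(1-t^{w_i})}.
\]
The right side has degree at most $-2w$, since $h^0(L^w)\ge4$. The left side is a rational function of degree $-1$, since $\chi(L^{-1})=\pm1$. This is a contradiction.
\end{proof}

\section{The gluing object}\label{sec:gluing}

The triangle $\omega_X[n-1]\to G\to\OO_X$ gives $\Hom(G,G)=\Hom(G,\OO_X)=\C$. The identity $\iota^!S_X=S_\cA q$ gives $rG=q(L)$. For $F,F'\in\cA$, set
\[
 \sE_F=\bigoplus_{m\in\Z}\RHom(F,r^mF),\qquad
 \sH(F,F')=\bigoplus_{m\in\Z}\Ext^*(F,r^mF'),\qquad \sH_F=\sH(F,F).
\]
Serre duality provides a trace $\operatorname{tr}$ on the part of $\sH_F$ of weight $-1$ and degree $n$. It induces perfect pairings
\begin{equation}\label{eq:serre}
 \sH(F',F)_{-1-m}\times\sH(F,F')_m\longrightarrow\C,\qquad (f,g)\longmapsto\operatorname{tr}(fg).
\end{equation}

For $E\in\Db(X)$, let $\Gamma_{\ge0}E$ and $\Gamma_{\le0}E$ be the indicated submodule and quotient of $\bigoplus_{l\in\Z}\RG(E\otimes L^l)$. For an $R$-module $N$, put $N^\flat=(N\otimes_R\OO_M)_0$. The right adjoint of $(-)_0$ sends $E$ to $(E\otimes L^l)_{l\le0}$, so
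\begin{equation}\label{eq:adjunction}
 \RHom_X(N^\flat,E)\simeq\RHom_R(N,\Gamma_{\le0}E)_0.
\end{equation}

\begin{lemma}\label{lem:residue}
There is a $\cV$-linear functor $J$ from $R$-modules with finite-dimensional cohomology to $\cA$ such that $J\kk=G$, and $JN=N^\flat$ when $N$ has negative weights. It induces isomorphisms of right $U$-modules
\[
 \Ext_R(\kk,\Gamma_{\le0}F)\simeq\sH(G,F)_{<0}\qquad(F\in\cA).
\]
The induced algebra map $U\to\sH_G$ is bijective in weights at most $-2$.
\end{lemma}

\begin{proof}
Let $JN$ be the fibre of the canonical map $N\otimes_R\OO_M\to\Gamma^!N$. It lies in $\cP$, and $J$ is $\cV$-linear because the objects of $\cV$ are dualizable. An object of $\cP$ lies in $\Ind\cA$ exactly when the cones of its structure maps $L\otimes F_l\to F_{l+1}$ are sums of shifts of $\OO_X$. The cones for $N\otimes_R\OO_M$ have this form. For $\Gamma^!N$, use
\[
 \RHom_X(E,(\Gamma^!N)_l)=\RHom_R(\Gamma_{\ge0}E,N)_l.
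\]
The structure maps induce isomorphisms on these complexes whenever $\RG(E\otimes\omega_X)=0$, that is, for $E\in{}^\perp\OO_X$. So their cones have the required form too. The same formula shows that $(\Gamma^!N)_l=0$ when $l$ exceeds all weights of $N$. For such $l$, the component $(JN)_l=(N\otimes_R\OO_M)_l$ is perfect. Hence $JN\in\cA$, and $JN=N^\flat$ for negative weights.

Let $N_1=\cone(R_1\otimes R\to R(1))$. It agrees with $\kk(1)$ in weights at most zero. Thus $J\kk(1)=N_1^\flat=q(L)=rG$. The assertion about $F$ now follows from \eqref{eq:adjunction}.

By Serre duality, the cone of $R\to\bigoplus_{l\in\Z}\RG(L^l)$ is $R^\vee(1)[-n]$, where $R^\vee$ is the graded dual. Tensoring with $N_1$, we see that the cone of the unit $\kk(1)\to\Gamma_{\le0}(q(L))$ is built from shifts of $R^\vee(1)$ and $R^\vee(2)$. For $m\ge2$, the module $\kk(m+1)$ has no derived morphisms of weight zero to either. This proves the last assertion.
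\end{proof}

By \eqref{eq:serre}, the pairing $\operatorname{tr}(au)$ therefore identifies
\begin{equation}\label{eq:positive}
 (\sH_G)_m\simeq\Lambda_{m+1}[-n]\qquad(m>0).
\end{equation}

The functor $V\mapsto V\cdot F$ is determined by a dg algebra map $a_F\colon R\to\sE_F$. We call $F$ \emph{neutral} if $a_F$ is homotopic to the composite $R\to\C\to\sE_F$. Write $\overline V=H^*(V\otimes_R\kk)$. A choice of homotopy gives isomorphisms
\begin{equation}\label{eq:trivialization}
 V\cdot F\simeq\overline V\otimes F:=\bigoplus_l\overline V_l\otimes r^{-l}F,
\end{equation}
natural in $V$ and compatible with twists. We fix such a choice for each neutral object. The object $G$ is neutral by Lemma \ref{lem:residue}, and for it we use the choice coming from $V\otimes_R\kk\simeq\overline V\otimes\kk$.

A functional $\phi$ on $\overline V$ is the same as a morphism $V\to\kk$ of some weight and degree. It sends $v\in\overline V$ to an element $\alpha\in\Lambda$, which we call a \emph{matrix coefficient} of $V$. Let $F,F'$ be neutral and $f\in\sH(F,F')$. By \eqref{eq:trivialization}, $V\cdot f$ is a matrix with entries in $\sH(F,F')$. Denote its $(\phi,v)$ entry by $D_\alpha f$. Since $\kk$ is a filtered colimit of perfect modules, every $\alpha\in\Lambda$ occurs, and naturality shows that the entry depends only on $\alpha$. The operator $D_\alpha$ has the weight and degree of $\alpha$, and $D_1=\id$. We write coproducts as $\sum\alpha'\otimes\alpha''$.

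\begin{lemma}\label{lem:operators}
These operators have the following properties.
\begin{enumerate}
\item $D_\alpha(fg)=\sum D_{\alpha'}(f)D_{\alpha''}(g)$.
\item For $f\in\sH(F,F')$, the difference $D_\alpha D_\beta f-D_{\alpha\beta}f$ is a sum of terms $a(D_\gamma f)b$. Here $a\in\sH_{F'}$ and $b\in\sH_F$ are each a scalar or of positive weight, and at least one has positive weight.
\item On the image of $U$ in $\sH_G$, one has $D_\alpha u=\sum\langle\alpha,u'\rangle u''$.
\item Under \eqref{eq:positive}, $D_\alpha$ acts on $(\sH_G)_{>0}$ as multiplication by the antipode of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is matrix multiplication.

For (2), compare two trivializations of $V\cdot V'\cdot F$: that of $V\otimes_RV'$, and the one obtained by applying \eqref{eq:trivialization} twice. They differ by an automorphism which is natural in $V,V'$ and is the identity for free modules. Filter $V$ and $V'$ by the weights of their generators. Naturality shows that the automorphism is unitriangular, with off-diagonal entries of positive weight. The same holds for $F'$, and (2) follows.

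Part (3) follows from the $\cV$-linearity of $J$, because the coproduct of $U$ describes its action on $\overline V\otimes\overline{V'}$.

For (4), let $a$ and $\alpha$ have positive weights $m$ and $l$, and let $u\in U_{-1-m-l}$. Then $au$ lies in $U$, so $D_\alpha(au)$ comes from $U_{-1}=H^*(R_1)^\vee[-1]$. This space lies in degrees at most $1<n$, so the trace vanishes on it. By (1) and (3), we obtain $\sum(D_{\alpha'}a)\,\alpha''=0$ in $\Lambda$. This is the recursion defining the antipode.
\end{proof}

A \emph{translate} of $G$ is an object isomorphic to some $r^iG[j]$.

\begin{lemma}\label{lem:composites}
Let $F$ be neutral with $\Hom(F,F)=\C$, and suppose that $F$ is not a translate of $G$. Then every homogeneous composite $G\to F\to G$ of weight at most $-2$ is zero. Moreover,
\[
 \sH(G,F)\cdot(\sH_G)_{>0}=0,\qquad(\sH_G)_{>0}\cdot\sH(F,G)=0.
\]
\end{lemma}

\begin{proof}
Suppose that such a composite $u=fg\in U$ is nonzero. Choose a homogeneous $\alpha$ with $\langle\alpha,u\rangle=1$. Then
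\[
 \id_G=D_\alpha u=\sum D_{\alpha'}(f)D_{\alpha''}(g).
\]
One summand is a nonzero scalar. So a translate of $G$ is a direct summand of the indecomposable object $F$, a contradiction. The last assertion follows by \eqref{eq:serre}.
\end{proof}

\begin{lemma}\label{lem:square}
If $w=\infty$, then $(\sH_G)_{>0}\cdot(\sH_G)_{>0}=0$.
\end{lemma}

\begin{proof}
Choose $x\in X$ such that $F=q(\OO_x)=I_x[1]$ is not one of the countably many translates of $G$. The left adjoint of $\Ind\cA\subset\cD$ is $\cV$-linear and sends the structure sheaf of the fibre $M_x$ to $F$. Thus $a_F$ factors through $R\to\OO(M_x)=\C[t]$. This map kills all generators of the minimal model, since they have positive degree. Hence $F$ is neutral.

The space $T=\sH(G,F)$ is nonzero, by \eqref{eq:serre} and $\Hom(I_x,\OO_X)\ne0$. Its annihilator in $U$ is stable under all $D_\alpha$, by Lemma \ref{lem:operators}(1) and induction on the weight of $\alpha$. It does not contain $1$, so it is zero by Lemma \ref{lem:operators}(3).

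Let $a,b\in\sH_G$ have positive weights, and let $u$ be such that $abu$ has weight $-1$. Then $bu$ has weight at most $-2$, and $Tbu=0$ by Lemma \ref{lem:composites}. Hence $bu=0$. Thus $\operatorname{tr}(abu)=0$ for all such $u$, and $ab=0$.
\end{proof}

\section{Comparison of the two actions}

Let $B=\C\oplus B_{>0}$ and $\sE$ be weight-graded dg algebras. Homotopy classes of maps $a\colon B\to\sE$ correspond to gauge classes of twisting cochains $\tau$ on the reduced bar construction of $B$ \cite[Chapter 1]{LH}. A gauge equivalence from $\tau$ to $\tau'$ is a cochain $\gamma$ of degree zero with
\begin{equation}\label{eq:gauge}
 d\gamma=\tau-\tau'+\gamma*\tau-\tau'*\gamma,
\end{equation}
where $*$ is convolution. All these cochains preserve weight. Let $B^{(\ell)}$ be the subcomplex of words of length at most $\ell$. Call $a$ \emph{$\ell$-null} if $\tau$ is gauge equivalent to a cochain vanishing on $B^{(\ell)}$. Every map is $0$-null.

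\begin{lemma}\label{lem:obstruction}
An $(\ell-1)$-null map $a$ has a canonical obstruction
\[
 o_\ell(a)\colon H^*(B^{(\ell)})\longrightarrow H^{*+1}(\sE)_{>0}.
\]
It is natural in $B$ and $\sE$, and vanishes exactly when $a$ is $\ell$-null. If $a$ is $\ell$-null for every $\ell$, it is homotopic to $B\to\C\to\sE$.
\end{lemma}

\begin{proof}
If $\tau$ vanishes on $B^{(\ell-1)}$, all convolution products involving $\tau$ vanish on $B^{(\ell)}$. So $\tau|_{B^{(\ell)}}$ is a chain map, and we let $o_\ell(a)$ be its class. Equation \eqref{eq:gauge} shows that the class is independent of $\tau$, and that it vanishes exactly when $\tau|_{B^{(\ell)}}$ can be gauged to zero.

The same argument applies to the filtration by weight. Words of weight at most $m$ lie in $B^{(m)}$, so under the last hypothesis all obstructions for this filtration vanish. The gauge used at the $m$th step can be taken in weight $m$. The successive gauges therefore converge.
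\end{proof}

Now identify $\cA_X$ with $\cA_Y$ by an equivalence. Subscripts indicate which variety an object is constructed from, and we speak of \emph{$X$-neutral} and \emph{$Y$-neutral} objects.

\begin{proposition}\label{prop:a}
If $w(X)=\infty$, then $G_Y$ is $X$-neutral or $G_X$ is $Y$-neutral.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:dimension}, also $w(Y)=\infty$. A class $y\in H^*(R_{>0})$ defines a primitive element $[y]\in\Lambda$, the class of the one-letter word. Let $P\subset\Lambda$ be the space of these elements. Put $F=G_Y$, and identify $(\sH_F)_{>0}$ with $(\Lambda_Y)_{\ge2}$ by \eqref{eq:positive}.

\smallskip\noindent
\emph{Step 1: Infinitesimal autoequivalences.}
Let $y\in H^i(R_Y)$ have weight $m>0$. Suppose that its image in $H^*(Z^\cP)$ lifts to $\tilde y\in H^i(Z_X)$. Give $\epsilon$ degree $1-i$ and weight $-m$, with $\epsilon^2=0$. The twisted complex
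\[
 \Theta=(\id\otimes\,\C[\epsilon],\ d+\epsilon\tilde y)
\]
is a $\C[\epsilon]$-linear autoequivalence of $\cD_X\otimes\C[\epsilon]$. Conjugation by $\Theta$ is an automorphism $\theta$ of $Z_X[\epsilon]$ which is the identity modulo $\epsilon$. For weight reasons it restricts to a map $B\to B[\epsilon]$, where $B=\C\oplus(Z_X)_{>0}$. It thus induces a map $1+\epsilon\delta$ on $H^*(B^{(\ell)})[\epsilon]$.

On $\cP\otimes\C[\epsilon]$, the functor $\Theta$ is also the action of the module $(R_Y[\epsilon],d+\epsilon y)$. Since $F=J_Y\kk$, it fixes $F\otimes\C[\epsilon]$. The resulting automorphism $\theta'$ of $\sE_F[\epsilon]$ acts on cohomology by $1+\epsilon D_{[y]}$. If $a\colon B\to\sE_F$ is evaluation at $F$, then $a\theta\simeq\theta'a$. Whenever $o_\ell(a)$ is defined, Lemmas \ref{lem:obstruction} and \ref{lem:operators}(4) give
\begin{equation}\label{eq:intertwine}
 o_\ell(a)(\delta c)=\pm[y]\cdot o_\ell(a)(c).
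\end{equation}

\smallskip\noindent
\emph{Step 2: If $\dim P_Y=\infty$, and $H^n(R_Y)=0$ or $H^1(R_X)=0$, then $F$ is $X$-neutral.}
By Lemma \ref{lem:hochschild}, every $y$ has a lift $\tilde y$. Suppose that $a$ is $(\ell-1)$-null. The space $H^*(B^{(\ell)})$ is small, since $H^*(Z_X)$ is small and the length is bounded. The image of $o_\ell(a)$ is thus a small subspace of $\Lambda_Y$. By \eqref{eq:intertwine}, it is stable under multiplication by $P_Y$.

A basis of $P_Y$ extends to a free generating set of $\Lambda_Y$, and any element involves only finitely many generators. So the multiples of a nonzero homogeneous element contain a shifted copy of a symmetric algebra on infinitely many generators. This is not small. Hence $o_\ell(a)=0$. By induction and Lemma \ref{lem:obstruction}, $a$ factors through $\C$, and so does its restriction to $R_X$.

\smallskip\noindent
\emph{Step 3: The case $\dim P<\infty$.}
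The kernel of $H^i(R_{>0})\to\Lambda$ is the union of the images of the connecting maps
\[
 H^{i-2}(R^{(\ell)}/R^{(1)})\longrightarrow H^i(R_{>0}).
\]
The source has a finite filtration by subquotients of sums of spaces
\[
 H^{i_1}(R)\otimes\dots\otimes H^{i_s}(R),\qquad s\ge2,\quad i_j\ge1,\quad\textstyle\sum(i_j-1)=i-2.
\]
In particular, every $i_j$ is less than $i$. If $\dim P<\infty$, induction on $i$ has two consequences. First, every derivation of $R$ of degree zero and positive weight is locally nilpotent on $H^*(R)$, since it is nilpotent on $P$. Second, $H^1(R)\ne0$. Otherwise $s$ would be bounded in terms of $i$, and each $H^i(R)$ would be finite-dimensional.

\smallskip\noindent
\emph{Step 4: If $H^1(R_Y)\ne0$, and $\dim P_X<\infty$ or $H^n(R_X)\ne0$, then $F$ is $X$-neutral.}
Take a nonzero homogeneous $y\in H^1(R_Y)$. The kernel described in Step 3 is zero for $i=1$. So $[y]$ is a nonzero primitive element of degree zero, and is not a zero divisor. By Lemma \ref{lem:hochschild}, $y$ has a lift
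\[
 \tilde y=y_0+v\in\HH^1(M_X)=H^1(\OO_{M_X})\oplus H^0(T_{M_X}).
\]
In this case $\Theta$ is pullback along $1+\epsilon v$, followed by tensoring with the line bundle $1+\epsilon y_0$. Hence $\theta$ restricts along $R_X\to Z_X$ to the automorphism $1+\epsilon v$ of $R_X[\epsilon]$. So \eqref{eq:intertwine} holds for $a_F\colon R_X\to\sE_F$, with $\delta$ induced by $v$.

By Step 3 or Lemma \ref{lem:fields}, $v$ is locally nilpotent on $H^*(R_X)$. It is then locally nilpotent on each $H^*(R_X^{(\ell)})$. Thus every value of $o_\ell(a_F)$ is killed by a power of $[y]$, and is zero. Lemma \ref{lem:obstruction} applies.

\smallskip\noindent
\emph{Step 5: Conclusion.}
If $H^1(R_X)=H^1(R_Y)=0$, then $\dim P_Y=\infty$ by Step 3, and Step 2 applies. Otherwise we may assume $H^1(R_Y)\ne0$, by symmetry. Then Step 4 applies unless $\dim P_X=\infty$ and $H^n(R_X)=0$. In that case Step 2 applies with $X$ and $Y$ exchanged.
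\end{proof}

\begin{proposition}\label{prop:b}
If $X$ satisfies \textup{(b)}, then so does $Y$. Moreover, $G_Y$ is $X$-neutral and $G_X$ is $Y$-neutral.
\end{proposition}

\begin{proof}
Since $n\ge3$, Lemma \ref{lem:hochschild} shows for either variety that $H^0(R)\to H^0(Z^\cP)$ is bijective in weights $1,\dots,w$. Hence $w(Y)=w(X)=w$, and we may identify the two spaces of sections of weight $w$. The same lemma shows that this map is injective in weight $2w$, and that $H^{-1}(Z^\cP_{2w})=0$.

Choose a basis $x_1,\dots,x_s$ of the sections and a relation $\sum c_{ij}x_ix_j=0$, with $(c_{ij})$ symmetric and nonzero. The relation holds on both varieties, so $Y$ satisfies (b). Over each of $R_X$ and $R_Y$, form the twisted complex
\[
 W=\Bigl[R(-2w)\xrightarrow{(\sum_jc_{ij}x_j)_i}R(-w)^{s}\xrightarrow{(x_i)_i}R\Bigr].
\]
This requires a null-homotopy of the composite, whose image in $Z^\cP_{2w}$ is unique up to homotopy. Therefore $W_X$ and $W_Y$ act on $\cP$ by isomorphic equivariant functors.

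Let $\alpha\in\Lambda_Y$ be the matrix coefficient of $W_Y$ joining its two end terms. It has weight $2w$, degree $-2$, and reduced coproduct $\pm\sum c_{ij}[x_i]\otimes[x_j]$. By \eqref{eq:slope}, the decomposable elements of this weight and degree are spanned by the products $[x_i][x_j]$. Their reduced coproducts are antisymmetric. So $\alpha$ and its antipode are indecomposable and even, and are not zero divisors.

Put $F=G_Y$. The functor $W_X\simeq W_Y$ and the isomorphism $W_Y\cdot F\simeq\overline W_Y\otimes F$ induce an algebra map
\[
 \rho\colon\sE_F\longrightarrow\operatorname{End}(\overline W_Y)\otimes\sE_F.
\]
The symmetry $W_X\otimes V\simeq V\otimes W_X$ in $\cV_X$ gives $\rho\circ a_F\simeq1\otimes a_F$, where $a_F$ is the action of $R_X$. If $a_F$ is $(\ell-1)$-null, it follows that $\rho\circ o_\ell(a_F)=1\otimes o_\ell(a_F)$. The corner entry of this equation is $D_\alpha\circ o_\ell(a_F)=0$. Thus $o_\ell(a_F)=0$ by Lemma \ref{lem:operators}(4), and $F$ is $X$-neutral. The other assertion follows by symmetry.
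\end{proof}

\section{Proof of the main result}

We need one algebraic lemma. Its proof uses the fundamental theorem of Hopf modules: a right Hopf module over a Hopf algebra is free on its coinvariants \cite[Theorem 4.1.1]{Sweedler}.

\begin{lemma}\label{lem:hopf}
Assume that $\g$ has a nonzero even element and that $\dim\Lambda_m$ is unbounded. Let $T$ be a graded right $U$-module with finite-dimensional weight spaces. Suppose that $\Lambda$ acts on $T$ by operators $D_\alpha$ satisfying
\[
 D_\alpha D_\beta=D_{\alpha\beta},\qquad D_\alpha(tu)=\sum D_{\alpha'}(t)D_{\alpha''}(u).
\]
Then $T$ has a free $U$-submodule with weights bounded above, such that the weights of the quotient are bounded below.
\end{lemma}

\begin{proof}
View $\eta\in\g$ as an operator on $T$. Then
\begin{equation}\label{eq:commutator}
 [D_\alpha,\eta]=D_{\partial_\eta\alpha},\qquad\partial_\eta\alpha=\sum\alpha'\langle\alpha'',\eta\rangle.
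\end{equation}
Choose a nonzero homogeneous even element $\xi\in\g$, of weight $-p$. Choose a homogeneous $\alpha\in\Lambda_p$ with $\langle\alpha,\xi\rangle=1$, and put $D=D_\alpha$. Thus $[D,\xi]=1$.

Let $T'\subset T$ consist of the elements killed by a power of $D$. It is stable under $\Lambda$. It is also stable under $U$, because $[D,\eta]$ commutes with $D$. The relation $[D,\xi]=1$ gives $T'=\ker D\otimes\C[\xi]$. Hence
\[
 \sum_{i\ge0}\dim(\ker D)_{j+ip}\le\dim T_j\qquad(0\le j<p),
\]
and the weights of $T'$ are bounded above. The action of $\Lambda$ on $T'$ therefore defines a coaction of $U$. So $T'$ is a Hopf module, and is free.

The operator $D$ is injective on $T''=T/T'$. Thus, for $j\ll0$, the dimensions of the $T''_j$ are bounded and $D\colon T''_j\to T''_{j+p}$ is bijective. Each $D_\beta$ commutes with $D$, so its action in very negative weights is determined by $p$ matrices of bounded size. Since $\dim\Lambda_m$ is unbounded, some nonzero homogeneous $\beta$ kills $T''_j$ for all $j\ll0$. By \eqref{eq:commutator}, the space of elements with this property is stable under every $\partial_\eta$. Since $\g$ generates $U$, this space contains $1$. Hence $T''_j=0$ for $j\ll0$.
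\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Either hypothesis implies $n\ge2$. Identify $\cA_X$ and $\cA_Y$ by $\Phi$. By Propositions \ref{prop:dimension} and \ref{prop:b}, $Y$ satisfies the same hypothesis as $X$. We claim that $F=G_Y$ is a translate of $G=G_X$. Suppose not. By Propositions \ref{prop:a} and \ref{prop:b}, we may assume that $F$ is $X$-neutral, after exchanging $X$ and $Y$ if necessary. Unmarked symbols refer to $X$.

\smallskip\noindent
\emph{Step 1: A free submodule.}
Put $T=\sH(G,F)$ and $\mathfrak n=(\sH_F)_{>0}$. Lemma \ref{lem:composites} gives $T\cdot(\sH_G)_{>0}=0$. We also have $\mathfrak n^2T=0$. In case (a) this is Lemma \ref{lem:square} for $Y$. In case (b) it is Lemma \ref{lem:composites} for the $Y$-neutral object $G$.

By Lemma \ref{lem:operators}(1), the $U$-submodule $\mathfrak nT$ is stable under the $D_\alpha$. By Lemma \ref{lem:operators}(2), these operators define actions of $\Lambda$ on $\mathfrak nT$ and $T/\mathfrak nT$. Lemmas \ref{lem:growth} and \ref{lem:hopf} apply to both modules. Lifting a basis of the free submodule of the second, we obtain a free submodule
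\[
 W\otimes U\subset T
\]
with weights bounded above, whose quotient has weights bounded below. Replace $F$ by some $r^iF$ so that $W$ has negative weights.

Regard $W$ as a sum of twists and shifts of $\kk$. By Lemma \ref{lem:residue}, its inclusion in $T$ gives a map of $R$-modules $W\to\Gamma_{\le0}F$. If $N$ is its cone, then
\begin{equation}\label{eq:finite}
 \Ext_R(\kk,N)\simeq T_{<0}/(W\otimes U)\quad\text{is finite-dimensional.}
\end{equation}

\smallskip\noindent
\emph{Step 2: Most endomorphisms of $F$ factor through $G$.}
Let $I=\sH(G,F)\cdot\sH(F,G)\subset\sH_F$. We show that $(\sH_F/I)_{<0}$ is small.

The object $\lambda(F\otimes\OO_M)$ is the free object of $\cP$ on $F$, so its component of weight $m>0$ is $r^mF$. With $N_m=(\Gamma_{\ge0}F)(m)$, the triangle \eqref{eq:lambda} gives
\[
 N_m^\flat\longrightarrow F\otimes L^m\longrightarrow r^mF.
\]
By \eqref{eq:adjunction}, there is an exact sequence
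\[
 \Ext_R(N_m[1],\Gamma_{\le0}F)_0\longrightarrow(\sH_F)_{-m}\longrightarrow\Ext_X^*(F\otimes L^m,F).
\]
As $m$ varies, the terms on the right form a small space.

A class on the left with zero image in $\Ext_R(N_m[1],N)_0$ factors through $W$. Its image in $\sH_F$ then factors through $W^\flat$, a sum of translates of $G$. As $r^mF$ is compact, that image lies in $I$.

It remains to bound $\Ext_R(N_m,N)_0$. The weight filtration of $N_m$ bounds it by
\[
 \bigoplus_lH^*(X,F\otimes L^{m+l})^\vee\otimes\Ext_R(\kk,N)_l.
\]
By \eqref{eq:finite}, only a fixed finite set of indices $l$ contributes. So these terms also form a small space, and the assertion follows.

\smallskip\noindent
\emph{Step 3: A contradiction.}
Let $f,f'\in I$. Then
\begin{equation}\label{eq:sandwich}
 fuf'=0\quad\text{for all }u\in\sH_F\text{ of sufficiently negative weight.}
\end{equation}
Indeed, expand $f$ and $f'$ as finite sums of composites through $G$. Each term of $fuf'$ contains a composite $G\to F\xrightarrow{u}F\to G$, which vanishes by Lemma \ref{lem:composites}.

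On the other hand, $\sH_F$ agrees with $U(\g_Y)$ in weights at most $-2$. By Step 2, $I$ contains a nonzero element of every graded subspace of $U(\g_Y)_{\le-2}$ which is not small. We apply Lemma \ref{lem:growth} to $Y$.

In case (b), choose a nonzero homogeneous $\xi\in\g_Y$ of degree two. Its powers have unbounded degrees, so $I$ contains one of them. Since $\xi$ is not nilpotent, this contradicts \eqref{eq:sandwich}.

In case (a), divide a homogeneous basis of $\g_Y$ into three infinite sets, and order it with these sets in succession. Let $U_1,U_2,U_3$ be the spans of the Poincar\'e--Birkhoff--Witt monomials in the three sets. None is small. Choose nonzero $f\in I\cap U_1$ and $f'\in I\cap U_3$. The Poincar\'e--Birkhoff--Witt theorem gives $fuf'\ne0$ for every nonzero $u\in U_2$. This again contradicts \eqref{eq:sandwich}, and proves the claim.

\smallskip\noindent
\emph{Step 4: Gluing.}
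After composing $\Phi$ with a shift and a power of the Serre functor, we have $\Phi(G_X)\simeq G_Y$. The dg category $\Db(X)$ is the gluing of $\cA_X$ and $\langle\OO_X\rangle$ along the module
\[
 \RHom_X(-,\OO_X)\simeq\RHom_{\cA_X}(-,G_X),
\]
and likewise for $Y$ \cite[Section 3]{OrlovGluing}. The equivalence identifies these modules. It therefore extends to an equivalence $\Psi$ with $\Psi(\OO_X)\simeq\OO_Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonuniruled}]
By Miyaoka's theorem, $K_X$ has nonnegative degree on a complete intersection of ample divisors. An effective divisor in $|-mK_X|$ would then be zero, making $K_X$ torsion. So (a) holds. Derived equivalences preserve canonical rings \cite[Proposition 6.1]{Huybrechts}. If one of the varieties is of general type, they imply $K$-equivalence \cite[Theorem 2.3]{Kawamata}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aut}]
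The Serre functor and the shift are central, and Theorem \ref{thm:main} gives surjectivity. An isomorphism $r^iG\simeq G[j]$ with $i\ne0$ would make $\dim(\sH_G)_m$ periodic, contrary to Lemmas \ref{lem:growth} and \ref{lem:residue}. Hence $\Z^2$ acts freely on the translates of $G$. Finally, an extension of $\id_\cA$ fixing $\OO_X$ is given by an automorphism of $G$. This is a scalar, which is absorbed by an automorphism of $\OO_X$.
\end{proof}

\begin{remark}
The dimension bound in (b) is needed. The plane $\PP^2$ satisfies the other conditions. Its category $\cA=\langle\OO(-2),\OO(-1)\rangle$ is that of the Kronecker quiver with three arrows, and a reflection functor sends $\OO(-2)$ to $\OO(-1)$. These objects lie in different orbits of the Serre functor and the shift, and each is fixed by $\Aut(\Db(\PP^2),\OO)=\mathrm{PGL}_3$. So this autoequivalence does not have the form in Theorem \ref{thm:main}.
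\end{remark}

\section{Further directions}\label{sec:further}

Theorem \ref{thm:main} leaves out surfaces with $w<\infty$. In higher dimensions it leaves out the varieties with $w<\infty$ for which $h^0(-wK_X)\le3$, or for which the image of $|-wK_X|$ lies on no quadric. Among non-uniruled varieties, only those with torsion canonical class remain.

The gaps have two sources. The first is neutrality, which we prove using an operator coming from higher cohomology or from a quadratic relation. The second is the growth of $\Lambda$. For the blow-up of $\PP^2$ at nine very general points, $R$ is a polynomial ring in one variable, and Lemma \ref{lem:hopf} does not apply.

It is natural to ask whether the conclusion of Theorem \ref{thm:main} holds for every $X$ of dimension at least three. This would prove Conjecture \ref{conj} in those dimensions.

\end{document}
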